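\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
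\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Successive hyperplane cuts and powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rold\'an-Pensado and Sober\'on asked whether any $d$ absolutely continuous measures in $\R^d$ can be divided into any even number of equal parts by successive hyperplane cuts, where each hyperplane splits one of the pieces obtained so far. Fruchard and Magazinov had shown that this is possible for two nested planar convex bodies.

We answer the question in the negative and determine all numbers of parts that can be guaranteed: for every $d\geq 2$ they are exactly the powers of two. The counterexamples are stable, so they also exclude approximate equipartitions and equipartitions of colored point sets. For example, the area measure of a triangle and a suitable arbitrarily small smooth perturbation of it cannot be divided into six equal parts by five successive straight cuts.
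\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

By the ham-sandwich theorem \cite{ST}, any $d$ finite absolutely continuous measures in $\R^d$ are bisected by a common hyperplane. Applying the theorem again inside each half, and so on, one divides the measures into $2^k$ equal convex parts. Convex equipartitions exist for every other number of parts as well. In the plane this was proved by Bespamyatnikh, Kirkpatrick \& Snoeyink \cite{BKS}, Ito, Uehara \& Yokoyama \cite{IUY}, and Sakai \cite{Sakai}. In higher dimensions it is due to Sober\'on \cite{Sob} and to Karasev, Hubard \& Aronov \cite{KHA}; see also \cite{BZ}. These proofs use steps that split a region into three or more parts at once, by a fan or by a power diagram.

In this paper we determine when such steps can be avoided.

\begin{definition}
A \emph{successive hyperplane partition} $(C_1,\dots,C_n)$ of $\R^d$ is obtained from the trivial partition $(\R^d)$ in $n-1$ steps. Each step replaces one current set $R$ by $R\cap H^+$ and $R\cap H^-$, where $H^+$ and $H^-$ are the closed half-spaces of a hyperplane $H$ that meets the interior of $R$. The sets occurring in this process are called \emph{regions}. They form a binary tree whose leaves are the \emph{pieces} $C_1,\dots,C_n$. The partition \emph{equiparts} a measure $\mu$ if $\mu(C_i)=\frac1n\mu(\R^d)$ for all $1\leq i\leq n$.
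\end{definition}

All measures below are Borel measures of finite positive total mass. For odd $n\geq3$ and $d\geq 2$, two measures spread uniformly along concentric spheres cannot be equiparted in this way, because no first cut is possible \cite{BS}. For even $n$ a first cut always exists. In their survey, Rold\'an-Pensado and Sober\'on asked whether parity is the only obstacle \cite[Sec.\,2.2]{RS}.

\begin{problem}[Rold\'an-Pensado, Sober\'on]
\label{prob}
Let $n$ be even. Is every collection of $d$ absolutely continuous measures in $\R^d$ equiparted by a successive hyperplane partition into $n$ pieces?
\end{problem}

The closest earlier result is positive. Fruchard and Magazinov \cite{FM} proved that the answer is yes for every even $n$ when $d=2$ and the measures are the area measures of convex bodies $A\subseteq B$, the topping and the dough of a pizza. For general measures, the problem was to our knowledge open for every even $n$ that is not a power of two, starting with $d=2$ and $n=6$.

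\medskip
Our first result settles all cases.

\begin{theorem}
\label{thm:main}
Let $d\geq 2$ and $n\geq 1$ be integers. Every collection of $d$ absolutely continuous measures in $\R^d$ is equiparted by a successive hyperplane partition into $n$ pieces if and only if $n$ is a power of two.
\end{theorem}

The next two theorems are more precise. The first shows that in the plane the two measures can be almost identical, and that one pair serves for many values of $n$ at once.

\begin{theorem}
\label{thm:plane}
Let $N\geq 3$ be an integer and let $\mu$ be the area measure of a triangle $\Delta\subseteq\R^2$. There is a smooth function $f$ with compact support in $\inte\Delta$ and with $\int f\,d\mu=0$ that has the following property. Let $t>0$ satisfy $t\max|f|<1$, and let $1\leq n\leq N$. Then the measures
\[
\mu\qquad\text{and}\qquad \nu=(1+tf)\,\mu
\]
are equiparted by a successive hyperplane partition into $n$ pieces if and only if $n$ is a power of two.
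\end{theorem}

The second shows that the failure persists under perturbation, in every dimension. Probability measures are given the topology of weak convergence.

\begin{theorem}
\label{thm:stable}
Let $d\geq 2$ and $N\geq 3$ be integers. There are a number $\varepsilon>0$ and a non-empty open set $\UU$ of $d$-tuples of probability measures on $\R^d$ with the following property. If $(\mu_1,\dots,\mu_d)\in\UU$ and $n\leq N$ is not a power of two, then every successive hyperplane partition $(C_1,\dots,C_n)$ of $\R^d$ has a piece that is too small for one of the measures. More precisely,
\[
\min_{1\leq i\leq n,\ 1\leq j\leq d}\mu_j(C_i)<\frac1n-\varepsilon .
\]
\end{theorem}

This has two further consequences. The first contrasts with the convex equipartitions of colored point sets found by Blagojevi\'c, Rote, Steinmeyer \& Ziegler \cite{BRSZ}. The second shows that the theorem of Fruchard and Magazinov needs the convexity of the topping.

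\begin{corollary}
\label{cor}
Let $n$ be a positive integer that is not a power of two.
\begin{enumerate}[\rm(i)]
\item For every $d\geq2$ and all sufficiently large $\ell$ there is a set in general position in $\R^d$, consisting of $\ell n$ points of each of $d$ colors, such that every successive hyperplane partition into $n$ pieces has a piece with fewer than $\ell$ points of some color.
\item Every triangle $B\subseteq\R^2$ contains a finite union of triangles $A$ such that no successive hyperplane partition into $n$ pieces equiparts both the area of $A$ and the area of $B$.
\end{enumerate}
\end{corollary}

The idea of the construction is to leave the person who cuts no choice. We fix polygons $K_0\supseteq K_1\supseteq\cdots$, each one half of the previous one, and perturb the area so that the only usable cut of $K_i$ is the one that produces $K_{i+1}$. Eventually an odd number of pieces is required and no usable cut is left. The cuts to be excluded form finitely many curves in the space of segments. We decide for each of them which side is to receive too much of the second measure. These decisions are compatible if they follow the paperfolding sequence \cite{AS}. We then realize them by thin layers placed along the envelopes of the cuts.

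The layers exploit the fact, well known in tomography, that a singularity along a curve is detected by the lines tangent to that curve \cite{Quinto}. Small perturbations of a symmetric measure were recently used by Mart\'inez-Sandoval \cite{MS} to find counterexamples to a different planar partition problem. To pass from the plane to $\R^d$ we add measures concentrated near the vertices of a simplex, a device that appears in \cite{AK} and \cite{BPSZ}. Apart from the ham-sandwich theorem and standard facts from analysis and plane geometry, the proofs are self-contained.

\medskip
Section~\ref{sec:scheme} reduces the planar problem to the existence of a vector field whose fluxes have prescribed signs. This field is constructed in Section~\ref{sec:field}. The results stated above are deduced in Section~\ref{sec:proofs}.

\section{Non-existence of a partition from existence of a vector field}
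\label{sec:scheme}

Throughout this section and the next we fix an integer
\[
M=2^aq,\qquad a\geq 0,\quad q\geq 3\text{ odd},
\]
and a triangle $K_0$ of area $M$. For $0\leq i\leq a$ we set $m_i:=M/2^i$.

\subsection{A chain of polygons}

A \emph{chord} of a convex polygon $K$ is the intersection of $K$ with a line that meets $\inte K$. An \emph{oriented segment} is an ordered pair of distinct points of the plane, so oriented segments form an open subset of $\R^4$. For an oriented segment $c$ we write $-c$ for its reverse, and $\rr(c)$ for its unit normal pointing to the right. If $c$ is an oriented chord of $K$, then $K^c$ denotes the part of $K$ on its left. A chord is \emph{halving} if it divides $K$ into two parts of equal area.

Two distinct halving chords cross at an interior point of $K$. Otherwise a part cut off by one of them would be properly contained in a part cut off by the other. In particular, they are not parallel and have no common endpoint. Rotating a line about a boundary point of $K$ shows that every boundary point is an endpoint of a halving chord.

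For $i=0,\dots,a-1$ we choose a halving chord $w_i$ of $K_i$ and an endpoint $z_i$ of $w_i$, and we let $K_{i+1}$ be one of the two halves into which $w_i$ divides $K_i$. Thus $\area(K_i)=m_i$. The chords $w_i$ are called \emph{walls}. We require that
\begin{enumerate}[\rm(W1)]
\item for $i\geq1$ the point $z_i$ lies in the relative interior of the side $w_{i-1}$ of $K_i$, and
\item among the walls and the sides of $K_0$ no two are parallel.
\end{enumerate}
Both conditions can be met. Indeed, distinct relative interior points of one side of $K_i$ give halving chords of distinct directions, and at each step only finitely many directions are forbidden. Let $\vv_i$ be the unit vector along $w_i$ that points towards the endpoint $z_i$.

The line of $w_i$ misses $\inte K_k$ for $k>i$, while $z_i\in\inte K_k$ for $k<i$ by (W1). Hence
\begin{equation}
\label{eq:wall}
\text{the wall $w_i$ is a chord of $K_k$ only for $k=i$.}
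\end{equation}

\begin{definition}
A chord of $K_i$ is \emph{critical for $K_i$} if it divides $K_i$ into two parts of integer area. A segment is a \emph{critical chord} if it is critical for at least one of $K_0,\dots,K_a$.
\end{definition}

All walls are critical chords. Since $m_a=q$ is odd, no halving chord of $K_a$ is critical for $K_a$.

\subsection{Orienting the critical chords}

For an integer $j\geq1$ define a sign $s(j)$ by
\[
s(j):=
\begin{cases}
+1,&\text{if $q\nmid j$ and the remainder of $j$ modulo $q$ is less than $q/2$},\\
-1,&\text{if $q\nmid j$ and the remainder of $j$ modulo $q$ is greater than $q/2$},\\
+1,&\text{if $j=q\,2^rk$ with $k\equiv1\pmod 4$},\\
-1,&\text{if $j=q\,2^rk$ with $k\equiv3\pmod 4$}.
\end{cases}
\]
On the multiples of $q$ this is the regular paperfolding sequence. For $0\leq i\leq a$ we have
\begin{equation}
\label{eq:signs}
s(m_i)=+1,\qquad\text{and}\qquad s(m_i-j)=-s(j)\quad\text{for }0<j<m_i,\ j\neq m_i/2 .
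\end{equation}
The first identity is clear, and so is the second when $q\nmid j$. If $j=q\,2^rk$ with $k$ odd, then the conditions on $j$ give $r\leq a-i-2$. So $m_i-j=q\,2^r(2^{a-i-r}-k)$, and the last factor is congruent to $-k$ modulo $4$.

\begin{definition}
Let $c$ be an oriented chord that is critical for $K_i$, and let $j=\area(K_i^c)$. We call $c$ \emph{positive for $K_i$} if
\begin{enumerate}[\rm(a)]
\item $j\neq m_i/2$ and $s(j)=+1$, or
\item $j=m_i/2$ and $z_i$ lies strictly to the right of the line of $c$.
\end{enumerate}
Let $\PP$ be the set of oriented chords that are positive for at least one $K_i$. Let $\WW$ be the set of all walls, each taken with both orientations.
\end{definition}

A segment can be a chord of several of the polygons. The signs were chosen so that this causes no conflict.

\begin{lemma}
\label{lem:consistent}
The sets $\PP$ and $\WW$ are disjoint. Every critical chord that is not a wall has exactly one orientation in $\PP$.
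\end{lemma}

\begin{proof}
The only halving chord of $K_i$ whose line passes through $z_i$ is $w_i$. Together with \eqref{eq:signs}, this shows that a chord which is critical for $K_i$ and different from $w_i$ has exactly one orientation that is positive for $K_i$, while $w_i$ has none. By \eqref{eq:wall} we get $\PP\cap\WW=\emptyset$.

It remains to compare the positive orientations of a segment $c$ that is critical for both $K_i$ and $K_k$, where $i<k$. Such a segment is not a wall, and it is a chord of every polygon between $K_i$ and $K_k$. So it suffices to prove the following: if $c$ is critical for $K_i$ and is also a chord of $K_{i+1}$, then it is critical for $K_{i+1}$, with the same positive orientation.

Let $K'$ be the half of $K_i$ other than $K_{i+1}$. The line of $c$ meets $K_i$ only inside $K_{i+1}$, so it misses $\inte K'$. Orient $c$ so that $K'$ lies on its right. Then $K_i^c=K_{i+1}^c$. This set has an integer area $j<m_{i+1}=m_i/2$. Hence $c$ is critical for $K_{i+1}$, and $c$ is positive for $K_i$ exactly when $s(j)=+1$.

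If $j\neq m_{i+1}/2$, the same criterion applies to $K_{i+1}$. If $j=m_{i+1}/2$, then $i+2\leq a$ and $j=m_{i+2}$. Thus $s(j)=+1$, and $c$ is positive for $K_i$. By (W1) we have $z_{i+1}\in w_i\subseteq K'$. This point is not on the line of $c$, because $c$ is a halving chord of $K_{i+1}$ different from $w_{i+1}$. So it lies strictly to the right, and $c$ is positive for $K_{i+1}$ as well.
\end{proof}

\begin{lemma}
\label{lem:compact}
The set $\PP\cup\WW$ is compact. Every $c\in\PP$ that is sufficiently close to one of the two orientations of $w_i$ satisfies $\langle\vv_i,\rr(c)\rangle>0$.
\end{lemma}

\begin{proof}
For an integer $0<j<m_i$ let $F_{i,j}$ be the set of oriented chords $c$ of $K_i$ with $\area(K_i^c)=j$. It has one element for each direction, and this element depends continuously on the direction. So $F_{i,j}$ is compact. The set $\PP\cup\WW$ is a finite union of compact sets of two kinds: the sets $F_{i,j}$ with $j\neq m_i/2$ and $s(j)=+1$, and, for $i<a$, the subsets of $F_{i,m_i/2}$ on which $z_i$ is not strictly to the left.

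By \eqref{eq:wall}, the only one of these sets that contains an orientation of $w_i$ is the subset of $F_{i,m_i/2}$. Hence a chord $c\in\PP$ close to $w_i$ is a halving chord of $K_i$ with $z_i$ strictly on its right. It crosses $w_i$ at an interior point $p$ of $K_i$, and $z_i-p$ is a positive multiple of $\vv_i$. The inequality follows.
\end{proof}

\subsection{From fluxes to measures}

We call a smooth vector field $X$ on $\R^2$ \emph{admissible} if it has compact support in $\inte K_0$ and is parallel to $\vv_i$ at every point of $w_i$, for each $0\leq i<a$. Admissible fields form a vector space. The \emph{flux} of $X$ through an oriented segment $c$ is
\[
\Phi_X(c):=\int_c\langle X,\rr(c)\rangle\,ds .
\]
It is linear in $X$ and continuous in $c$, and $\Phi_X(-c)=-\Phi_X(c)$.

\begin{theorem}
\label{thm:scheme}
Let $X$ be an admissible field with $\Phi_X(c)>0$ for all $c\in\PP$. Let $\mu$ be the area measure of $K_0$, and let $\nu=(1+t\dv X)\mu$, where $t>0$ and $t\max|\dv X|<1$. If $n$ divides $M$ and is not a power of two, then no successive hyperplane partition into $n$ pieces equiparts both $\mu$ and $\nu$.
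\end{theorem}

\begin{proof}
Let $c$ be an oriented chord of $K_i$. The boundary of $K_i^c$ consists of $c$, where the outer normal is $\rr(c)$, and of segments contained in $\partial K_0$ or in the walls, where the normal component of $X$ vanishes. The divergence theorem gives $\nu(K_0)=\mu(K_0)=M$ and
\begin{equation}
\label{eq:div}
\nu(K_i^c)-\mu(K_i^c)=t\,\Phi_X(c).
\end{equation}
By Lemma~\ref{lem:consistent} and the assumption on $X$, the right-hand side is non-zero for every critical chord that is not a wall.

Suppose that an equipartition exists, and write $n=2^br$ with $r\geq3$ odd and $b\leq a$. A region that consists of $k$ pieces has measure $kM/n$ with respect to both $\mu$ and $\nu$, and this number is a positive integer.

Assume that $i\leq b$ and that some region $R$ satisfies $R\cap K_0=K_i$. This holds for $i=0$ with $R=\R^2$. The region $R$ consists of $n/2^i\geq3$ pieces, so it is split by a line into two regions. This line cuts out a chord $c$ that is critical for $K_i$, and $\Phi_X(c)=0$ by \eqref{eq:div}. Therefore $c$ is a wall, and $c=w_i$ by \eqref{eq:wall}. The two new regions have the same measure, so $n/2^i$ is even, that is, $i<b$. Moreover, one of them meets $K_0$ in $K_{i+1}$.

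Thus the assumption for $i$ implies both $i<b$ and the assumption for $i+1$. By induction it holds for $i=b$, which is a contradiction.
\end{proof}

\section{Existence of the vector field}
\label{sec:field}

We now construct a field as required in Theorem~\ref{thm:scheme}. Finitely many critical chords need individual attention, and they are treated first. All others are handled by layers along their envelopes.

\subsection{The envelopes of the critical chords}

Let $\Gamma$ be a branch of a hyperbola. A \emph{tangent segment} of $\Gamma$ is the part of a tangent line that lies between the two asymptotes. If
\begin{equation}
\label{eq:hyp}
\Gamma=\{o+\lambda u+\kappa\lambda^{-1}u':\lambda>0\}
\end{equation}
with $\kappa>0$ and linearly independent $u,u'$, then the tangent segments are the segments
\[
[\,o+2\lambda u,\ o+2\kappa\lambda^{-1}u'\,],\qquad\lambda>0 .
\]
Each of them touches $\Gamma$ at its midpoint. The tangent segments of $\Gamma$ that lie in $K_0$, taken with both orientations, form a compact set.

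\begin{lemma}
\label{lem:hyp}
There is a finite set $\GG$ of branches of hyperbolas such that every critical chord is a tangent segment of a member of $\GG$.
\end{lemma}

\begin{proof}
Let $c=[p,p']$ be critical for $K_i$. Choose sides of $K_i$ that contain $p$ and $p'$, respectively. They are distinct because $c$ meets $\inte K_i$. By (W2) their lines meet in a point $o$, and they bound an angular sector $S\supseteq K_i$ with apex $o$. Since $c$ lies on neither line, we have $p=o+\xi u$ and $p'=o+\xi'u'$ with $\xi,\xi'>0$, where $u$ and $u'$ are the unit vectors along the rays of $S$.

The triangle $T=\conv\{o,p,p'\}$ is the part of $S$ on one side of $c$. So $T\cap K_i$ is one of the two parts into which $c$ divides $K_i$, and its area is an integer less than $M$.

Let $\widehat K=\conv(K_i\cup\{o\})$. Clearly $T\subseteq\widehat K$. A segment from $o$ to a point of $K_i$ either stays in $T$, or crosses $c$ and then stays in $K_i$. Hence $\widehat K=T\cup K_i$, and
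\[
\area(T)=\area(T\cap K_i)+\area(\widehat K\setminus K_i).
\]
The last term depends only on $i$ and on the two chosen sides. So, for fixed $i$ and fixed sides, $\kappa:=\xi\xi'/4$ takes only finitely many values. The chord $c$ is the tangent segment of the branch \eqref{eq:hyp} for $\lambda=\xi/2$.
\end{proof}

\begin{definition}
A critical chord is \emph{exceptional} if its line is tangent to two distinct members of $\GG$, or if its midpoint lies on a wall. Otherwise it is \emph{ordinary}.
\end{definition}

In particular, the walls are exceptional.

\begin{lemma}
\label{lem:finite}
There are only finitely many exceptional chords. An ordinary chord is the only critical chord on its line.
\end{lemma}

\begin{proof}
Two distinct hyperbolas have at most four common tangents, since their dual conics are distinct and non-degenerate. The two branches of one hyperbola have no common tangent. Every line carries at most $a+1$ critical chords. So only finitely many critical chords are exceptional for the first reason. Each member of $\GG$ meets each wall in at most two points, and each of its points is the midpoint of exactly one tangent segment. So only finitely many are exceptional for the second reason.

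The line of an ordinary chord is tangent to just one $\Gamma\in\GG$. By Lemma~\ref{lem:hyp}, any critical chord on this line is the part of the line between the asymptotes of $\Gamma$.
\end{proof}

\subsection{The flux through exceptional chords}

\begin{lemma}
\label{lem:exc}
There are an admissible field $X_0$ and an open set $\OO$ of oriented segments, containing both orientations of every exceptional chord, such that
\[
\Phi_{X_0}(c)>0\qquad\text{for all }c\in\PP\cap\OO .
\]
\end{lemma}

\begin{proof}
List the exceptional chords as $c_1,\dots,c_h$ in order of non-decreasing length. Give those that are not walls the orientation that lies in $\PP$.

The critical chords on one line are sections of nested polygons, so they are nested. If one of them is a wall $w_i$, then it is the shortest, because the line misses $\inte K_k$ for $k>i$. Chords on different lines share at most one point. We can therefore choose, for each $k$, a point $p_k$ in the relative interior of $c_k$ and a closed disc $D_k\subseteq\inte K_0$ centered at $p_k$ such that
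\begin{equation}
\label{eq:discs}
D_k\text{ meets $c_l$ only if }c_k\subseteq c_l .
\end{equation}
In particular, $D_k$ meets a wall only if $c_k$ is that wall. Choose a smooth function $\psi_k\geq0$ supported in $D_k$ with $\psi_k(p_k)>0$, and set
\[
Y_k:=
\begin{cases}
\psi_k\,\vv_i,&\text{if }c_k=w_i,\\
\psi_k\,\rr(c_k),&\text{if $c_k$ is not a wall.}
\end{cases}
\]
All these fields are admissible. If $c_k$ is a wall, then $Y_k$ has zero flux through every exceptional chord, since by \eqref{eq:discs} it is tangent to all those that it meets. If $c_k$ is not a wall, then $\Phi_{Y_k}(c_k)>0$, and $Y_k$ has zero flux through $c_l$ for $l<k$.

Let $X_0=\sum_k\tau_kY_k$, where $\tau_k=1$ if $c_k$ is a wall. The other coefficients are chosen in order of increasing $k$ so that $\Phi_{X_0}(c_k)>0$. This is possible because $\Phi_{X_0}(c_k)$ involves only $\tau_1,\dots,\tau_k$, and $\tau_k$ enters with a positive factor.

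It remains to find suitable neighborhoods. Suppose that $c_k$ is not a wall. By continuity, $\Phi_{X_0}$ is positive near $c_k$. By Lemmas~\ref{lem:consistent} and~\ref{lem:compact}, some neighborhood of $-c_k$ is disjoint from $\PP$.

Suppose now that $c_k=w_i$, and let $c\in\PP$ be close to one of the orientations of $w_i$. Then $c$ misses $D_l$ for all $l\neq k$, and it passes through points where $\psi_k>0$. By Lemma~\ref{lem:compact},
\[
\Phi_{X_0}(c)=\langle\vv_i,\rr(c)\rangle\int_c\psi_k\,ds>0 .
\]
We let $\OO$ be the union of all these neighborhoods.
\end{proof}

\subsection{The flux through ordinary chords}

A layer of thickness $\delta^2$ along a curve meets a tangent line in a segment of length of order $\delta$. It meets a transversal line in a segment of length of order $\delta^2$ only. The next lemma uses this difference to increase the flux near one chord while decreasing the other fluxes arbitrarily little.

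\begin{lemma}
\label{lem:layer}
Let $c\in\PP$ be ordinary. There are a closed disc $D\subseteq\inte K_0$ disjoint from the walls, an open neighborhood $\VV$ of $c$, a constant $C$, and, for all sufficiently small $\delta>0$, smooth fields $Z_\delta$ supported in $D$, such that
\[
\Phi_{Z_\delta}(c')\geq1\quad\text{for all }c'\in\PP\cap\VV,
\qquad\text{and}\qquad
\Phi_{Z_\delta}(c')\geq-C\delta\quad\text{for all }c'\in\PP .
\]
\end{lemma}

\begin{proof}
Let $\Gamma\in\GG$ be the unique branch tangent to the line of $c$. Choose orthonormal coordinates $(x,y)$ in which the midpoint of $c$ is the origin, $c$ lies on the $x$-axis, and $\rr(c)=(0,1)$. We write $\rr_2(c')$ for the second coordinate of $\rr(c')$. Near the origin, $\Gamma$ is the graph of a smooth function $g$ with $g(0)=g'(0)=0$ and $g''(0)\neq0$. The origin lies in $\inte K_0$ and on no wall, so we can choose $D$ centered at the origin.

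Fix $\rho>0$ so small that $2\rho$ is less than the length of $c$, that $g''\neq0$ on $[-\rho,\rho]$, that the graph of $g$ over $[-\rho,\rho]$ lies in $\inte D$, and that the following holds.
\begin{itemize}
\item[$(*)$] If $c'\in\PP$ has $\rr_2(c')<0$ and lies on the line $y=l(x)$, then
\[
|l(x)-g(x)|+|l'(x)-g'(x)|\geq\rho\qquad\text{for all }|x|\leq\rho .
\]
\end{itemize}
To see that $(*)$ holds for all small $\rho$, suppose otherwise. Then there are chords in $\PP$ with $\rr_2<0$ whose lines converge to the $x$-axis. By Lemma~\ref{lem:compact}, a subsequence converges to an element of $\PP\cup\WW$ that lies on the $x$-axis and has right normal $(0,-1)$. By Lemma~\ref{lem:finite} this element is $-c$. But $c$ is not a wall, so Lemma~\ref{lem:consistent} gives $-c\notin\PP\cup\WW$, a contradiction.

\medskip
Let $\beta\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$, and supported in $(-1,1)$. Let $A^2$ be the maximum of $|g''|$ on $[-\rho,\rho]$, with $A>0$. Define
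\[
Z_\delta(x,y):=\frac A\delta\;\beta\Big(\frac x\rho\Big)\,\beta\Big(\frac{y-g(x)}{\delta^2}\Big)\,(0,1)
\qquad\text{for }|x|\leq\rho,
\]
and $Z_\delta(x,y):=0$ otherwise. For small $\delta$ this field is supported in $D$. Its flux through a vertical segment is zero. If $c'$ is the graph of an affine function $l$ over an interval $I$, then
\begin{equation}
\label{eq:flux}
\Phi_{Z_\delta}(c')=\sgn\rr_2(c')\cdot\frac A\delta\int_{I\cap[-\rho,\rho]}\beta\Big(\frac x\rho\Big)\,\beta\Big(\frac{l(x)-g(x)}{\delta^2}\Big)\,dx .
\end{equation}

We first prove the second inequality. By \eqref{eq:flux} we need only consider $c'\in\PP$ with $\rr_2(c')<0$. Let $\delta^2<\rho/2$. The integrand vanishes outside
\[
J:=\{x\in[-\rho,\rho]:|l(x)-g(x)|\leq\delta^2\},
\]
and $|l'-g'|\geq\rho/2$ on $J$ by $(*)$. Since $l-g$ is strictly convex or strictly concave, $[-\rho,\rho]$ splits into at most two intervals on which it is monotone. Each of them meets $J$ in an interval of length at most $4\delta^2/\rho$. Hence $\Phi_{Z_\delta}(c')\geq-8A\delta/\rho$.

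We turn to the first inequality. The oriented tangent segments of the branches in $\GG\setminus\{\Gamma\}$ that lie in $K_0$ form a compact set, and this set does not contain $c$. So we can choose $\VV$, independently of $\delta$, such that every $c'\in\PP\cap\VV$ is a tangent segment of $\Gamma$ with $\rr_2(c')>0$, with $I\supseteq[-\rho/2,\rho/2]$, and with midpoint $(x_0,g(x_0))$ for some $|x_0|\leq\rho/4$. Let $\delta/A\leq\rho/4$. For $|x-x_0|\leq\delta/A$ we then have $|x|\leq\rho/2$, and Taylor's formula gives
\[
|l(x)-g(x)|\leq\tfrac12A^2(x-x_0)^2\leq\tfrac12\delta^2 .
\]
Thus the integrand in \eqref{eq:flux} equals $1$ on an interval of length $2\delta/A$, and $\Phi_{Z_\delta}(c')\geq2$.
\end{proof}

A compactness argument now combines the two kinds of fields.

\begin{theorem}
\label{thm:field}
There is an admissible field $X$ with $\Phi_X(c)>0$ for all $c\in\PP$.
\end{theorem}

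\begin{proof}
Take $X_0$ and $\OO$ from Lemma~\ref{lem:exc}, and let
\[
\QQ:=\{c\in\PP:\Phi_{X_0}(c)\leq0\}=\{c\in(\PP\cup\WW)\setminus\OO:\Phi_{X_0}(c)\leq0\}.
\]
This set is compact and consists of ordinary chords. Cover it by finitely many neighborhoods from Lemma~\ref{lem:layer}. Let $\VV$ be their union, let $E$ be the union of the corresponding discs, and let $Z_\delta$ be the sum of the corresponding fields. The compact set $E$ is disjoint from the walls, so $Z_\delta$ is admissible. There is a constant $C$ such that, for all sufficiently small $\delta$,
\begin{equation}
\label{eq:sum}
\Phi_{Z_\delta}\geq\tfrac12\ \text{ on }\PP\cap\VV,\qquad\text{and}\qquad\Phi_{Z_\delta}\geq-C\delta\ \text{ on }\PP .
\end{equation}

Choose an open set $\OO'$ with $\WW\subseteq\OO'\subseteq\OO$ whose members are disjoint from $E$. The set $(\PP\cup\WW)\setminus(\VV\cup\OO')$ is compact and contained in $\PP\setminus\QQ$. So $\Phi_{X_0}\geq\eta$ on this set for some $\eta>0$. Let $L$ be the maximum of $|\Phi_{X_0}|$ on $\PP\cup\WW$. None of $\OO'$, $\eta$ and $L$ depends on $\delta$. Choose $\delta$ so small that \eqref{eq:sum} holds and $(2L+2)C\delta<\eta$, and set
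\[
X:=X_0+(2L+2)Z_\delta .
\]
Let $c\in\PP$. There are three cases.
\begin{itemize}
\item If $c\in\OO'$, then $\Phi_X(c)=\Phi_{X_0}(c)>0$ by Lemma~\ref{lem:exc}.
\item If $c\in\VV$, then $\Phi_X(c)\geq-L+(L+1)>0$.
\item Otherwise, $\Phi_X(c)\geq\eta-(2L+2)C\delta>0$.\qedhere
\end{itemize}
\end{proof}

\section{Proofs}
\label{sec:proofs}

We derive the planar result first, then its stable version in $\R^d$, and finally the answer to Problem~\ref{prob} together with the corollary.

\subsection{Proof of Theorem \ref{thm:plane}}

Let $M=N!$. Since $N\geq3$, the odd part of $M$ is at least $3$. After a dilation we may assume that $K_0:=\Delta$ has area $M$. Let $X$ be the field from Theorem~\ref{thm:field} and set $f:=\dv X$. This function is smooth, has compact support in $\inte\Delta$, and has integral zero.

Every $n\leq N$ divides $M$. If $n$ is not a power of two, then Theorem~\ref{thm:scheme} shows that no equipartition exists. If $n$ is a power of two, then repeated use of the ham-sandwich theorem produces one. \qed

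\subsection{Proof of Theorem \ref{thm:stable}}

Identify $\R^2$ with the span of the first two standard basis vectors $e_1,e_2$ of $\R^d$. Let $\lambda_1$ and $\lambda_2$ be the measures $\mu$ and $\nu$ from Theorem~\ref{thm:plane}, normalized to have total mass $1$ and regarded as measures on $\R^d$. For $3\leq j\leq d$ let $\lambda_j$ be the Dirac measure at $e_j$. We show that a sufficiently small open neighborhood $\UU$ of $(\lambda_1,\dots,\lambda_d)$ and a sufficiently small $\varepsilon$ have the required property.

Suppose not. The weak topology is metrizable, and there are only finitely many binary trees with at most $N$ leaves. So there are an integer $n\leq N$ that is not a power of two, probability measures $\mu_j^k\to\lambda_j$, and successive hyperplane partitions $(C_1^k,\dots,C_n^k)$, all with the same tree, such that
\begin{equation}
\label{eq:almost}
\liminf_{k\to\infty}\mu_j^k(C_i^k)\geq\frac1n\qquad\text{for all }1\leq i\leq n,\ 1\leq j\leq d .
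\end{equation}

Fix an inner node of the tree. Let $H^k=\{x:\langle u^k,x\rangle=b^k\}$, with $|u^k|=1$, be the hyperplane used at this node in the $k$-th partition. Each of its two closed half-spaces contains a piece. Let $G$ be an open convex neighborhood of the support of $\lambda_j$. Then $\mu_j^k(G)\to1$. By \eqref{eq:almost}, for large $k$ both half-spaces meet $G$, and so $H^k$ meets $G$.

It follows that the numbers $b^k$ are bounded. After passing to a subsequence we may assume that $(u^k,b^k)$ converges, for every inner node. Each limit hyperplane meets the triangle $\Delta$ and contains $e_3,\dots,e_d$. These points and $\R^2$ together affinely span $\R^d$, so a limit hyperplane cannot contain $\R^2$. Hence it intersects $\R^2$ in a line.

\medskip
The piece $C_i^k$ is the intersection of the half-spaces along the path from the root to the $i$-th leaf. Let $C_i$ be the intersection of the limits of these half-spaces. For $\eta>0$ let $C_i(\eta)$ be the closed polyhedron obtained by moving each of the limit half-spaces outwards by $\eta$. Fix an open ball $B\subseteq\R^d$ that contains $\Delta$. For large $k$ we have $C_i^k\cap B\subseteq C_i(\eta)$. For $j\in\{1,2\}$ we also have $\mu_j^k(B)\to1$. By \eqref{eq:almost} and the portmanteau theorem,
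\[
\frac1n\leq\limsup_{k\to\infty}\mu_j^k\big(C_i(\eta)\big)\leq\lambda_j\big(C_i(\eta)\big).
\]
Letting $\eta\to0$ gives $\lambda_j(C_i)\geq1/n$ for $j\in\{1,2\}$.

The sets $C_i\cap\R^2$ cover the plane and overlap only along lines, which are null sets for $\lambda_1$ and $\lambda_2$. Thus $\lambda_1(C_i)=\lambda_2(C_i)=1/n$ for all $i$. In particular, all these sets have positive area, so each limit line meets the interior of the planar region that it cuts. We have obtained a successive hyperplane partition of $\R^2$ into $n$ pieces that equiparts $\mu$ and $\nu$. This contradicts Theorem~\ref{thm:plane}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

If $n$ is a power of two, the partition is obtained by applying the ham-sandwich theorem repeatedly to the restrictions of the measures to the current regions.

Otherwise $n\geq3$, and we apply Theorem~\ref{thm:stable} with $N=n$. Take a tuple in $\UU$ and convolve each of its measures with a centered Gaussian measure of sufficiently small variance. The new tuple still lies in $\UU$, so no successive hyperplane partition into $n$ pieces equiparts it. Its measures are absolutely continuous, and they even have smooth positive densities. \qed

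\subsection{Proof of Corollary \ref{cor}}

Let $\UU$ be the set from the proof of Theorem~\ref{thm:stable} for $N=n$.

(i) Take a tuple of absolutely continuous measures in $\UU$, and draw $\ell n$ independent points from each of them. Almost surely the points are in general position, and the empirical measures converge weakly as $\ell\to\infty$. So, for all large $\ell$, there is such a point set whose empirical measures form a tuple in $\UU$. Every successive hyperplane partition into $n$ pieces then has a piece with fewer than $(\frac1n-\varepsilon)\ell n<\ell$ points of some color.

(ii) Let $d=2$ and $\Delta=B$, so that $\UU$ contains the normalized pair $(\mu,\nu)$ from Theorem~\ref{thm:plane}. Subdivide $B$ into $k^2$ congruent triangles. The density of $\nu$ is less than $2$, so each small triangle $T$ contains a triangle of area $\nu(T)/2$. Let $A_k$ be the union of these triangles. The normalized area measure of $A_k$ converges weakly to the normalization of $\nu$. Hence $A=A_k$ has the required property for large $k$. \qed

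\begin{remark}
Our examples in $\R^d$ use all $d$ measures, as Problem~\ref{prob} allows: $d-2$ of them force every cut to pass close to a fixed flat. For $2\leq m<d$ measures the bisecting hyperplanes come in families of positive dimension, and the argument does not apply. We do not know, for instance, whether two measures in $\R^3$ can always be equiparted by a successive hyperplane partition into six pieces.
\end{remark}

\end{document}
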